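# Full-Aperture Mode Purity of Soft-X-Ray Vortices from Helical Electron Beams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how nonlinear Thomson scattering from a helical electron bunch can produce a vortex that is pure over the whole emission aperture. An exact selection rule shows that the pitch fixes one component of the photon momentum but leaves the harmonic order free. An angle-integrated line therefore generally mixes many angular momenta. We remove this mixing in two ways. If the laser has zero total angular momentum, the coherent emission in a band has a single total angular momentum at every angle. This is exact for Bessel pulses of any intensity, envelope, and chirp and a band-limited bunch envelope, and it includes ponderomotive deflection, radiation reaction, and momentum spread. For an ordinary circularly polarized laser, a radial density grating instead isolates one harmonic. With a long flat-top pulse, its orbital angular momentum purity at 288 eV tends to 99.7% over the full sphere. A recent helical-bunch design reports 78% at this energy within a 3.75 mrad cone.

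---

X-ray vortices probe molecular chirality and magnetic textures and improve the imaging of periodic samples [1–3]. These measurements depend on the angular momentum of all the light that reaches the sample. A useful source must therefore be pure over an aperture that contains most of its photons.

Nonlinear Thomson scattering (NTS) reaches soft-x-ray energies with electrons of a few MeV [4,5]. In a circularly polarized laser its harmonics carry orbital angular momentum (OAM) [6]. Each harmonic carries a different amount, however, and the harmonics overlap in frequency once a finite aperture or a finite pulse is considered [7].

Structured electron beams offer further control. Helical microbunching produces coherent OAM light in undulators [8,9]. Bogdanov, Kazinski, and Lazarenko proved that a cold helical bunch with parallel trajectories shifts the one-electron angular-momentum spectrum by an integer [10]. Their rule gives a pure source when the one-electron emission is already pure, as in transition radiation or on an isolated harmonic [10,11]. Schaap, Smorenburg, and Luiten selected an NTS harmonic by combining microbunching with laser chirp [12]. Most recently, Zhu, Yi, and Chen used a 21-turn helix to obtain a 287 eV band, which they assign to the seventh harmonic [13]. Their reference design has 78% OAM purity within 3.75 mrad, and their best configuration has 98% near the axis. The band itself is emitted over hundreds of milliradians.

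In this Letter, we obtain purity over the full aperture. We derive a selection rule that needs neither parallel trajectories nor a long pulse. It shows that a band is pure in exactly two situations: the laser has zero total angular momentum, or only one harmonic contributes. We realize both and bound the errors. The first is related to harmonic generation in gases, where structured drivers give all orders the same vector or vortex structure [14,15]. Derivations are in the Supplemental Material.

We set $c=1$. The laser travels along $+z$, and the electrons enter along $-z$ with mean speed $\beta$. The angle $\theta$ is measured from the electron direction. The normalized vector potential is a Bessel pulse, or X wave [16],

$$
\mathbf a(t,\mathbf r)=\operatorname{Re}\int_0^{2\pi}\frac{d\alpha}{2\pi}\,e^{i(\delta+J_L\alpha)}\,R_\alpha\mathbf f\big(t-R_\alpha\mathbf n_L\cdot\mathbf r\big).\tag{1}
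$$

Here $R_\alpha$ is a rotation about $z$, $\mathbf n_L=(\sin\theta_L,0,\cos\theta_L)$ with $\theta_L<\pi/2$, and $\mathbf f\perp\mathbf n_L$ is any smooth complex waveform of finite duration. The carrier-envelope phase is $\delta$. The integer $J_L$ is the total angular momentum per laser photon, equal to $m_L+\epsilon$ for orbital charge $m_L$ and helicity $\epsilon$. Equation (1) solves Maxwell's equations exactly. It includes the circularly polarized plane wave, with $\theta_L=0$ and $J_L=\epsilon$.

The bunch is built from one slice with an arbitrary distribution of positions and momenta. The slice is shifted axially by $b$ and rotated by $q_0b$, where $q_0=2\pi/P$ and $P$ is the signed pitch. The shifts have a probability density $w(b)$, with transform $\tilde w(q)=\int w\,e^{iqb}db$. As in Ref. [13], the electrons are classical and do not interact with each other. A photon of frequency $\omega$ probes the bunch at the wave number

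$$
q=\omega\,\frac{\cos\theta+\cos\theta_L}{1+\beta\cos\theta_L}.\tag{2}
$$

Let $\sum_Ne^{iN\delta}\bar{\mathbf A}_N$ be the mean far-field amplitude of the slice. This expansion defines the harmonic order $N$ for any pulse [17]. Let $\Pi_j$ project onto total angular momentum $j$. The coherent amplitude per electron of the whole bunch is then exactly

$$
\Pi_j\langle\mathbf A\rangle=\sum_Ne^{iN\delta}\,\tilde w\big(q-(j-NJ_L)q_0\big)\,\Pi_j\bar{\mathbf A}_N .\tag{3}
$$

The emission thus forms bands around $q=sq_0$ with integer $s$. The bands are disjoint if $\tilde w$ vanishes for $|q|\ge|q_0|/2$, as it does for a sufficiently long $\mathrm{sinc}^2$ envelope. In band $s$,

$$
j=NJ_L+s.\tag{4}
$$

Reference [13] obtained Eq. (4) for one harmonic in a local plane-wave model. Equation (3) makes it exact and shows that the pitch places no condition on $N$. Let $\eta_j$ be the fraction of the band energy with angular momentum $j$. Then some $\eta_j$ equals one if and only if $J_L=0$ or a single harmonic contributes.

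A helix alone does not isolate a harmonic. Consider the local plane-wave model of Ref. [13], with amplitude $a$, frequency $\omega_L$, and a long flat top. Define $\Gamma=\gamma(1+\beta)$, $\mu=(1+\beta)q/(2\Gamma^2\omega_L)$, and $\nu=\mu(1+a^2)$. The pitch fixes $\mu$, and every harmonic $N>\nu$ is then phase matched on its own cone:

$$
\tan^2\frac{\theta_N}{2}=\frac{N-\nu}{\mu\Gamma^2},\qquad \omega_N=(\mu\Gamma^2+N-\nu)\,\omega_L .\tag{5}
$$

This is the known sum over harmonics at fixed light-front momentum [18]. Neighboring cones differ in frequency by only $\omega_L$, whereas the band of Ref. [13] is about $13\,\omega_L$ wide.

Table I evaluates the model at the reference parameters of that work. At line center the band consists mainly of harmonics 8–11, and the nominal seventh harmonic supplies about 0.2%. The simulations of Ref. [13] include focusing, which changes these weights. The table describes only its analytical model.

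| $N$ | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|
| $\theta_N$ (rad) | 0.07 | 0.16 | 0.22 | 0.26 | 0.30 | 0.33 |
| $\omega_N/\omega_L$ | 184.7 | 185.7 | 186.7 | 187.7 | 188.7 | 189.7 |
| Share of the six (%) | 0.2 | 25 | 34 | 22 | 12 | 6 |
| Minority helicity (%) | 0.01 | 0.3 | 1.6 | 5.3 | 13 | 26 |
| $j$ for $J_L=-1$, $s=-1$ | −8 | −9 | −10 | −11 | −12 | −13 |
| $j$ for $J_L=0$, $s=-8$ | −8 | −8 | −8 | −8 | −8 | −8 |

**TABLE I.** Harmonic content at line center, from the closed form (S12) averaged over the diffraction fringes of the ring. The parameters are $\gamma=8$, $a=2.88$, $\lambda_L=800$ nm, $|P/s|=4.32$ nm, helix radius $R_0=800$ nm, and tube width $\sigma_\perp=4$ nm.

The first remedy is a *neutral* drive, $J_L=0$. One example is circular polarization with $m_L=-\epsilon$, and another is radial polarization. With $\bar{\mathbf A}$ the total mean amplitude of the slice, Eq. (3) becomes

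$$
\Pi_j\langle\mathbf A\rangle=\tilde w(q-jq_0)\,\Pi_j\bar{\mathbf A}.\tag{6}
$$

**For a band-limited envelope, the coherent emission in band $s$ therefore has $\eta_s=1$ over all angles.** Nothing has been assumed about the intensity, duration, or chirp of the pulse. The electrons may be strongly deflected and may lose energy by radiation reaction. Energy spread and emittance change $\bar{\mathbf A}$, and hence the yield, but cannot bring another $j$ into the band. The two purest near-axis cases in Fig. 2 of Ref. [13] are its two neutral ones, although that work does not identify this mechanism.

Purity costs no yield. At $q=sq_0$, a thin cold helix of $N_e$ electrons radiates $N_e^2$ times the one-electron intensity into mode $s$, at every angle. No arrangement of these electrons at the same radius and in the same pulse can exceed this value.

The charge is also free. A helix with $|s|$ strands and a pitch $|s|$ times longer gives $j=s$ at the same photon energy and with the same band spacing. For example, eight strands and $(m_L,\epsilon)=(+1,-1)$ put every column of Table I into $j=-8$. The reference design puts only the first column there.

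After collimation, the circular component of spin $\sigma$ has the single OAM $\ell=j-\sigma$. The dominant component in this example is thus the $\ell=-7$ vortex sought in Ref. [13]. The opposite component, whose weight is listed in Table I, has $\ell=-9$ and is separable by polarization.

A finite envelope and shot noise leave a small impurity. Choose any rotationally symmetric range of frequencies and angles. Let $\varepsilon_w$ be the largest value of $|\tilde w(q-jq_0)|$ in that range over the radiating modes $j\ne s$. Let $\mathcal M$ be the mean one-electron energy in the range, divided by the energy that $\langle\mathbf A\rangle$ carries in mode $s$. For independently placed electrons, the total emission obeys

$$
1-\eta_s\le\mathcal M\left(\varepsilon_w^2+\frac1{N_e-1}\right).\tag{7}
$$

For the 21-period Hann envelope of Ref. [13], a $\pm10\%$ frequency window, and $\theta_L\le0.3$, we have $\varepsilon_w^2<2\times10^{-7}$ over the entire hemisphere $\theta\le\pi/2$. The model of Table I suggests $\mathcal M\sim10^4$. With this estimate, the impurity is a few percent for the $3\times10^5$ electrons of Ref. [13] and below one percent for 1 pC.

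The second remedy keeps the ordinary plane-wave drive and selects one cone of Eq. (5). Tilted microbunches steer coherent emission [19], and radial gratings generate Bessel beams [20]. We combine these ideas in the nonnegative density

$$
n(r,\Phi,z)=N_e\,w(z)\Big[\,|h(r)|+h(r)\cos\big(s\Phi-sq_0z\big)\Big].\tag{8}
$$

The order-$s$ Hankel transform of $h$ is confined near $k_\perp=\omega_N\sin\theta_N$. The bunch now fixes both $q$ and $k_\perp$, which leaves one resonant harmonic on the flat top.

Let the flat top and each ramp span laser phases $T$ and $T_r$. With both spectral windows of relative width $O(1/NT)$, the coherent band satisfies, over the full sphere,

$$
1-\eta_{N\epsilon+s}\le\frac{C\,(1+T_r)^2}{T^2}.\tag{9}
$$

The explicit form of this bound is Eq. (S17). For $\nu<N\le2\nu$, the same band is also nearly pure in the scalar charge $\ell=(N-1)\epsilon+s$:

$$
\lim_{T\to\infty}\eta_\ell\ \ge\ 1-\left(\frac{N-\nu}{\nu}\right)^2.\tag{10}
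$$

At the parameters of Table I, a radial period of 26 nm selects $N=8$ at 288 eV, and the exact limit in Eq. (10) is 99.7%. The relative linewidth is $O(1/NT)$. For a plain helix it cannot fall below the spread of the frequencies in Eq. (5), however many turns are used.

In conclusion, a helical bunch gives a vortex that is pure over its full aperture once the harmonics are either given the same angular momentum or reduced to one. A neutral drive achieves the first exactly and at the maximal coherent yield. A radial grating achieves the second in the limit of a long flat top. These results are analytical. We have not treated space charge or the preparation of the nanometer-scale bunch, both of which an experiment must address.

---

# Supplemental Material

Sections I and II prove the selection rule and the results for a neutral drive, using symmetry alone. Sections III–V use the plane-wave trajectory to obtain the harmonic weights, the helicity content, and the purity of the radial grating.

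## I. Symmetries of the pulse and the selection rule

Label each electron by its incoming free worldline $\xi$. We assume that its equation of motion has unique solutions and is covariant under rotations and spacetime translations. The Lorentz and Landau–Lifshitz equations both qualify. We also assume that the electron leaves the pulse in finite time.

With $\mathbf k=\omega\mathbf n$ and $\mathbf n=(\sin\theta\cos\phi,\sin\theta\sin\phi,-\cos\theta)$, the far-field amplitude is

$$
\mathbf A(\mathbf k;\xi,\delta)=\int dt\,e^{i(\omega t-\mathbf k\cdot\mathbf r)}\frac{d}{dt}\frac{\mathbf n\times(\mathbf n\times\dot{\mathbf r})}{1-\mathbf n\cdot\dot{\mathbf r}} .\tag{S1}
$$

The energy in a rotationally symmetric range $\mathcal B$ is proportional to $\|\mathbf A\|^2=\int_{\mathcal B}|\mathbf A|^2d\omega\,d\Omega$. The orthogonal projector $\Pi_j$ keeps the part of $A_\theta$ and $A_\phi$ proportional to $e^{ij\phi}$. Rotations act as

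$$
(U_\alpha\mathbf A)(\mathbf k)=R_\alpha\mathbf A(R_\alpha^{-1}\mathbf k),\qquad U_\alpha=\sum_je^{-ij\alpha}\Pi_j .\tag{S2}
$$

### A. Rotation

Shifting the integration variable in Eq. (1) shows that a rotation of the pulse by $\alpha$ replaces $\delta$ by $\delta-J_L\alpha$. Rotating the pulse and the electron together rotates the whole trajectory. Hence $\mathbf A(R_\alpha\xi,\delta-J_L\alpha)=U_\alpha\mathbf A(\xi,\delta)$. For the Fourier coefficients in $\delta$, this reads

$$
\Pi_j\mathbf A_N(R_\alpha\xi)=e^{-i(j-NJ_L)\alpha}\,\Pi_j\mathbf A_N(\xi).\tag{S3}
$$

### B. Translation

The pulse depends on $t$ and $z$ only through $t-z\cos\theta_L$. It is therefore invariant under

$$
S_b:\ (t,z)\mapsto(t,z)+\frac{b\,(\cos\theta_L,\,1)}{1+\beta\cos\theta_L}.\tag{S4}
$$

This map takes the worldline $z=z_0-\beta t$ to $z=z_0+b-\beta t$. It translates the whole trajectory, so Eq. (S1) gives

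$$
\mathbf A(S_b\xi,\delta)=e^{iqb}\,\mathbf A(\xi,\delta),\tag{S5}
$$

with $q$ as in Eq. (2). This holds for any incoming momentum.

### C. The helical bunch

The bunch consists of the worldlines $S_bR_{q_0b}\xi$, with $\xi$ drawn from the slice and $b$ drawn independently from $w$. For a cold beam this is an equal-time helix, and it includes the density of Ref. [13]. For a warm beam the helical distribution is specified on the invariant surface $t=z\cos\theta_L$.

Equations (S3) and (S5) give

$$
\Pi_j\mathbf A_N(S_bR_{q_0b}\xi)=e^{i[q-(j-NJ_L)q_0]b}\,\Pi_j\mathbf A_N(\xi).\tag{S6}
$$

Averaging over $b$ and $\xi$ proves Eq. (3). The local plane-wave model has the same two symmetries with $\theta_L=0$, so Eq. (3) holds there too.

The envelope $w=(\Delta_q/2\pi)\,\mathrm{sinc}^2(\Delta_qb/2)$, with $\mathrm{sinc}\,x=\sin x/x$, has $\tilde w=\max(0,1-|q|/\Delta_q)$. For $\Delta_q\le|q_0|/2$, only terms with $j-NJ_L=s$ survive in band $s$. If $J_L\neq0$, different harmonics then lie in orthogonal modes. If $J_L=0$, all of them lie in mode $s$. This proves the purity criterion below Eq. (4).

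## II. Yield, sidelobes, and shot noise for a neutral drive

### A. Maximal yield and choice of charge

Let $J_L=0$. Every electron of a cold beam on the cylinder $r=R_0$ has the form $S_bR_\alpha\xi_0$. By Eqs. (S3) and (S5), its amplitude in mode $s$ is $e^{i(qb-s\alpha)}\Pi_s\mathbf A(\xi_0)$. For any arrangement of $N_e$ such electrons,

$$
\Big|\Pi_s\sum_i\mathbf A_i\Big|^2\le N_e^2\,|\Pi_s\mathbf A(\xi_0)|^2\tag{S7}
$$

at each $\mathbf k$. On a helix with one strand or $|s|$ equally spaced strands, $s\alpha=sq_0b$ modulo $2\pi$. All phases then agree at $q=sq_0$, and equality holds.

For $|s|$ strands, $\bar{\mathbf A}$ is invariant under $U_{2\pi/s}$, so only multiples of $s$ radiate coherently. A slice weighted by $1+\cos s\alpha$ leaves only $j=0,\pm s$. It removes all overtone bands and halves the amplitude.

### B. The purity bound

For independent electrons and any orthogonal projector $\Pi$,

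$$
\Big\langle\Big\|\Pi\sum_i\mathbf A_i\Big\|^2\Big\rangle=N_e(N_e-1)\,\|\Pi\langle\mathbf A\rangle\|^2+N_e\big\langle\|\Pi\mathbf A\|^2\big\rangle .\tag{S8}
$$

Put $W_1=\langle\|\mathbf A\|^2\rangle$ and $W_s=\|\Pi_s\langle\mathbf A\rangle\|^2$, so that $\mathcal M=W_1/W_s$. The screw motion preserves the norm, so $W_1$ equals its slice average, and $\|\bar{\mathbf A}\|^2\le W_1$ by convexity.

By Eqs. (6) and (S8), the energy outside mode $s$ is at most $N_e(N_e-1)\varepsilon_w^2W_1+N_eW_1$. The energy inside it is at least $N_e(N_e-1)W_s$. Their ratio proves Eq. (7).

For a Hann envelope of length $L$, put $u=qL/2\pi$. Then

$$
|\tilde w|=\frac{|\sin\pi u|}{\pi|u|\,|1-u^2|}.
$$

The range stated below Eq. (7), centered on the on-axis frequency of the band, has $0.439\le q/(sq_0)\le1.1$. For $L=21|P/s|$, every other radiating mode therefore has $|u|>9.2$. This gives $\varepsilon_w<4.2\times10^{-4}$.

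### C. Other focusing geometries

A neutral Laguerre–Gaussian pulse keeps Eq. (S3) but not Eq. (S5). Define $\mathbf B(b)=e^{-iqb}\langle\mathbf A(S_b\xi)\rangle_{\rm slice}$. Then

$$
\Pi_j\langle\mathbf A\rangle=\int w(b)\,e^{i(q-jq_0)b}\,\Pi_j\mathbf B(b)\,db .
$$

Two integrations by parts with the Hann envelope give

$$
|\Pi_j\langle\mathbf A\rangle|\le\frac{1}{(q-jq_0)^2}\int\big|\partial_b^2(w\,\Pi_j\mathbf B)\big|\,db .
$$

The unwanted modes thus remain suppressed provided that $\mathbf B$ varies slowly over one bunch period. Exact purity is claimed only for the pulses of Eq. (1).

## III. Harmonic weights in a circularly polarized plane wave

### A. Single-electron amplitude

Let $\zeta=\omega_L(t-z)$. The plane-wave trajectory obeys [4,5]

$$
\frac{d\mathbf r_\perp}{d\zeta}=\frac{\mathbf a}{\Gamma\omega_L},\qquad\frac{d(t+z)}{d\zeta}=\frac{1+\mathbf a^2}{\Gamma^2\omega_L}.
$$

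Define $\mathbf e_r=(\cos\phi,\sin\phi)$, $\mathbf p=\Gamma\tan(\theta/2)\,\mathbf e_r$, and $\mathbf y=\mathbf a-\mathbf p$. Then $\omega=\mu(\Gamma^2+p^2)\omega_L$ and $k_\perp=2\mu\Gamma\omega_Lp$. The radiation phase is $\mu\tau$, where $d\tau/d\zeta=1+y^2$.

With $\mathbf e_\theta=\partial_\theta\mathbf n$, we have the identity

$$
\mathbf e_\theta\cdot d\mathbf r=\mathbf e_r\cdot d\mathbf r_\perp-\tan\tfrac\theta2\,d(t-z)+\tan\tfrac\theta2\,(dt-\mathbf n\cdot d\mathbf r).
$$

Its last term contributes a constant under the time derivative in Eq. (S1) and drops out. It follows that $(A_\theta,A_\phi)=(i\omega/\Gamma\omega_L)(m_r,m_\phi)$, where

$$
\mathbf m=\int d\zeta\,\mathbf y\,e^{i\mu\tau}=\frac i\mu\int d\zeta\,\frac{d\mathbf v}{d\zeta}\,e^{i\mu\tau},\qquad\mathbf v=\frac{\mathbf y}{1+y^2}.\tag{S9}
$$

The second form defines the first. The vector $\mathbf m$ is the field after ideal collimation. The photon number is $d\mathcal N=(\alpha_f/\pi^2)\,\mu\,|\mathbf m|^2d\mu\,d^2p$, where $\alpha_f$ is the fine-structure constant.

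On the flat top, $\mathbf a=a(\cos\psi,\epsilon\sin\psi)$ with $\psi=\zeta-m_L\Phi-\delta$. Put $\Lambda=1+a^2+p^2$ and $x=2\mu ap$. About the guiding center, and up to a constant independent of $\phi$,

$$
\mu\tau=\mu\Lambda\zeta-x\sin(\psi-\epsilon\phi).
$$

With $\mathbf e_\sigma=(\mathbf e_x+i\sigma\mathbf e_y)/\sqrt2$, the Jacobi–Anger expansion gives

$$
\mathbf y\,e^{i\mu\tau}=e^{i\mu\Lambda\zeta}\sum_n\mathbf c_ne^{-in\psi},\tag{S10}
$$

$$
\mathbf c_n=\frac{C_n^+e^{i(n-1)\epsilon\phi}\,\mathbf e_\epsilon+C_n^-e^{i(n+1)\epsilon\phi}\,\mathbf e_{-\epsilon}}{\sqrt2},\qquad C_n^\pm=aJ_{n\mp1}(x)-pJ_n(x).\tag{S11}
$$

Each $\mathbf c_n$ has $j=n\epsilon$, and Parseval's identity gives $\sum_n|\mathbf c_n|^2=a^2+p^2$. The resonance condition $\mu\Lambda=N$ yields Eq. (5).

### B. Weights for the helix

An electron at radius $R_0$ and azimuth zero acquires the factor

$$
e^{-ik_\perp R_0\cos\phi}=\sum_m(-i)^mJ_m(k_\perp R_0)\,e^{im\phi}.
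$$

Equation (4) selects $m=Nm_L+s$. For a long flat top, the squared $\zeta$ integral tends to $2\pi T$ times a Dirac delta function of $\mu\Lambda-N$. Integration over $\mathbf p$ then gives

$$
\begin{gathered}
\frac{d\mathcal N_N}{d\mu}=2\alpha_fTN_e^2\,|\tilde w(q-sq_0)|^2\,|\mathbf c_N|^2\,G_N,\\
G_N=J_{Nm_L+s}^2(k_\perp R_0)\,e^{-k_\perp^2\sigma_\perp^2/2}.
\end{gathered}\tag{S12}
$$

The exponential is the form factor of the tube profile $e^{-r^2/\sigma_\perp^2}$, across which the laser is taken to be uniform.

At resonance $0<x<N$, so $C_N^+-C_N^-=2aJ_N'(x)>0$. The ring factor has only isolated zeros in $\mu$. Every harmonic $N>\nu$ therefore contributes to the band.

For Table I, $\Gamma^2=254.0$, $\mu=0.7262$, $a=2.882$, and $\nu=6.760$. With $D=N-\nu$,

$$
x=4.913\sqrt D,\qquad p=1.173\sqrt D,\qquad k_\perp R_0=170.7\sqrt D,\qquad \tfrac12k_\perp^2\sigma_\perp^2=0.364\,D.
$$

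The Bessel series and Eq. (S13) below give:

| $N$ | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|
| $J_N(x)$ | $6.06\times10^{-4}$ | 0.0326 | 0.0793 | 0.1130 | 0.1316 | 0.1389 |
| $J_{N+1}(x)$ | $9.31\times10^{-5}$ | 0.0109 | 0.0338 | 0.0549 | 0.0690 | 0.0762 |
| $\lvert\mathbf c_N\rvert^2$ | $4.5\times10^{-5}$ | 0.0202 | 0.0529 | 0.0609 | 0.0546 | 0.0460 |

The shares in Table I are proportional to $|\mathbf c_N|^2G_N$, with $J_m^2$ replaced by its fringe average $1/(\pi k_\perp R_0)$. This average is independent of $m$ for $|m|\ll k_\perp R_0$, so the same shares apply to both drives.

In this model, $\mathcal M$ is the inverse of a weighted mean of $|\tilde w|^2G_N$. For $N=8$–12, $1/G_N$ runs from about $10^3$ to $10^4$. This is the basis of the estimate used below Eq. (7).

## IV. Helicity content of one harmonic

At resonance, $2aN/x=\Lambda/p$. With $\rho_n=J_{n+1}(x)/J_n(x)$, the Bessel recurrence turns Eq. (S11) into

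$$
C_N^+=J_N\left(\frac{1+a^2}{p}-a\rho_N\right),\qquad C_N^-=-J_N\,(p-a\rho_N).\tag{S13}
$$

For $n\ge N>x$, the ratios $\rho_n$ are positive, tend to zero as $n\to\infty$, and satisfy $\rho_n=x/[2(n+1)-x\rho_{n+1}]$. Backward induction bounds them by the smaller root of $\rho=x/(2N-x\rho)$:

$$
\rho_N\le\frac{x}{N+\sqrt{N^2-x^2}}=\frac{2ap}{\Lambda+\sqrt{(1+a^2-p^2)^2+4p^2}}\le\frac{ap}{1+a^2}.
$$

Thus $0<a\rho_N<p$. For $N\le2\nu$ we also have $p\le(1+a^2)/p$. Subtracting $a\rho_N$ from both of these quantities lowers their ratio, so

$$
\frac{|C_N^-|}{C_N^+}\le\frac{p^2}{1+a^2}=\frac{N-\nu}{\nu}.\tag{S14}
$$

For $N=8$ in Table I, $C_8^+=0.2007$ and $C_8^-=-0.0112$. The minority helicity then carries 0.31% of the energy.

## V. Harmonic isolation by a radial grating in a finite pulse

Take an exact plane wave with $m_L=0$. Its envelope is flat for $|\zeta|\le T/2$, with $T\ge2\pi$, and falls monotonically to zero over a phase $T_r$ on each side. The leading ramp displaces every guiding center by the same transverse vector. We measure $j$ about the correspondingly displaced bunch axis.

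Let $s\ne0$ and $sq_0>0$. Choose a real, smooth function $H(k_\perp)$ supported in a small interval around $\omega_N\sin\theta_N$, and set

$$
h(r)=\frac1{2\pi}\int_0^\infty H(k)\,J_s(kr)\,k\,dk .
$$

This function decays rapidly, and we normalize it by $\int|h|\,d^2r=1$. Take the $\mathrm{sinc}^2$ envelope of Sec. I with $\Delta_q<sq_0/2$.

All trajectories of a cold beam in a plane wave are translates of one another. The coherent field is therefore the one-electron field times the transform of Eq. (8). Since $q\ge0$ on the whole sphere, that transform is, for $q>\Delta_q$,

$$
\int n\,e^{iqz-i\mathbf k_\perp\cdot\mathbf r_\perp}\,d^3r=\frac{N_e}{2}\,(-i)^s\,H(k_\perp)\,\tilde w(q-sq_0)\,e^{is\phi}.\tag{S15}
$$

The excluded region $q\le\Delta_q$ is the ordinary $s=0$ band of the bunch as a whole. All other coherent emission lies in one thin torus in $\mathbf k$ space, where the bunch shifts $j$ by $s$ as in Ref. [10].

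Choose the two windows so that $|\mu\Lambda-N|\le\pi/T$ on this torus. Relative widths of order $1/(NT)$ suffice. We split Eq. (S9) into three parts and measure each by its rms value over $\phi$.

1. **Target harmonic on the flat top.** By Eq. (S10), harmonic $n$ contributes $\mathbf c_n$ times $2\sin[(\mu\Lambda-n)T/2]/(\mu\Lambda-n)$, up to a phase. For $n=N$ the norm is at least $2T|\mathbf c_N|/\pi$.

2. **Other harmonics on the flat top.** For $n\ne N$ we have $|\mu\Lambda-n|\ge1/2$, so the factor is at most 4. These terms are orthogonal, and their total norm is at most $4\sqrt{a^2+p^2}$.

3. **Ramps and free flight.** Integrate by parts on each side, as in Eq. (S9). We have $|\mathbf v|\le1/2$, and the Jacobian of $\mathbf y\mapsto\mathbf v$ has norm at most one. Each ramp has $\int|d\mathbf a|\le a(T_r+1)$. The two sides together contribute at most $[1+2a(T_r+1)]/\mu$.

Hence $\mathbf m$ differs from the first part, which has $j=N\epsilon$, by a vector of norm at most

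$$
E=4\sqrt{a^2+p^2}+\frac{1+2a(T_r+1)}{\mu}.\tag{S16}
$$

The sine of the angle between $\mathbf m$ and the first part is at most $E$ divided by the norm of that part. This holds at every $(q,k_\perp)$ on the torus. The band purity is a weighted mean of the pointwise purities, so

$$
1-\eta_{N\epsilon+s}\le\max_{\rm torus}\left(\frac{\pi E}{2T\,|\mathbf c_N|}\right)^2.\tag{S17}
$$

Since $\mathbf c_N\ne0$ at resonance, this proves Eq. (9) for large $T$. As $T\to\infty$ at fixed $T_r$, the normalized field tends to $\mathbf c_Ne^{is\phi}$, and Eq. (S14) gives Eq. (10).

The bound (S17) ignores cancellation on the ramps and is conservative. For $N=8$ and the four-cycle ramps of Ref. [13], it guarantees 1% impurity only for a flat top of about 4000 cycles.

A stationary-phase estimate, which is not a bound, indicates that much shorter pulses suffice. It gives

$$
1-\eta\approx\frac{4\pi}{T^2|\mathbf c_N|^2}\sum_n\frac{|\mathbf c_n|^2}{\mu\,|da^2/d\zeta|},
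$$

where each term is evaluated at the point on a ramp where harmonic $n$ is resonant. The terms $n=3$–7 dominate, with $|\mathbf c_n|^2\approx0.04$–$0.08$ and $\mu|da^2/d\zeta|\approx0.3$–$0.5$. The estimate is then about 1% for the 40-cycle pulse of Ref. [13]. With a neutral drive these ramp resonances cause no impurity, because they all have $j=s$.
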